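\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\sln}{\mathfrak{sl}(n)}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\ts}{\otimes}
\newcommand{\R}{\mathfrak R}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\Or}{{\mathcal O}_{r}}
\newcommand{\cOr}{\overline{\mathcal O}_{r}}
\newcommand{\rt}{\tilde r}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Boundary quantizations]
{Boundary quantizations from the standard $r$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Gerstenhaber--Giaquinto
construction of boundary solutions to the quantum Yang--Baxter equation.
A commutator identity shows that every $\rt$ on the boundary of the orbit
of a standard multi-parameter $r$-matrix has cube zero and has the
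boundary quantization $I+2t\rt+2t^2\rt^2$. Both of their formulas reduce
to this one. The last section shows that their three-factor formula,
unlike this one, can fail when leading terms cancel.
\end{abstract}

\maketitle

\section{Introduction}
One way to find explicit solutions of the quantum Yang-Baxter equation is
to degenerate solutions of its ``modified'' form. Gerstenhaber and
Giaquinto \cite{GG2} called the limits boundary solutions and constructed
a large class of them from the standard modified $r$-matrices
$r=\gamma+\beta$. Here $\gamma=\sum_{i<j}e_{ij}\wedge e_{ji}$ and
$\beta\in\frakh\wedge\frakh$, with $\frakh$ the diagonal subalgebra of
$\sln$. Their result has two parts \cite[Theorems 3.1 and 3.2]{GG2}.
First, any $\gamma'$ on the boundary of the orbit of $\gamma$ is quantized
by the boundary solution $\exp(2t\gamma')$. Second, if $\exp(v\ad x)$
carries $\gamma$ and $\beta$ to $\sum_{i\le d}v^i\gamma_i$ and
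$\sum_{i\le d}v^i\beta_i$, then the leading coefficient
$\gamma_d+\beta_d$ is on the boundary of the orbit of $r$ and is quantized
by the boundary solution $\exp(t\beta_d)\exp(2t\gamma_d)\exp(t\beta_d)$.

The proof in \cite{GG2}, the only one we know, depends on the modified
$R$-matrices of \cite{GGS}, on the classical theory of \cite{GG1}, and on a
theorem about the variety of modified solutions. The proof below assumes
none of these. It consists of two matrix identities and a limit. The first
identity, in Section 2, verifies the formula of \cite{GGS} directly. The
second, in Section 3, bounds the conjugates of the diagonal matrices by
those of $r$. This bound both identifies the boundary of the orbit and
makes all terms beyond $t^2$ vanish in the limit. One argument thus gives
both parts of the theorem. It also covers every boundary point for every
$\beta$, which answers, for the standard family, the question raised in
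\cite[\S3]{GG2}. Section 4 is not needed for the proof. It shows that in
the second part the expansions of $\gamma$ and $\beta$ must be understood
to end at $v^d$ separately: if only their sum does, the three-factor
formula can be false.

The device of conjugating by a divergent matrix while the deformation
parameter tends to zero is not new. It is the ``contraction'' of
\cite{AKS} and \cite{A}, and it is applied to Cremmer-Gervais matrices in
\cite{GG2} and \cite{EH}. In \cite[\S6]{GG1} it is observed that a skew
classical $r$-matrix of cube zero exponentiates to an $R$-matrix, and it is
suggested that many boundary solutions have cube zero. We do not use that
observation, but we confirm the suggestion for the standard orbits. We have
not found this fact, or the bound behind it, in the literature.

\section{The modified quantum Yang-Baxter equation}
Let $V=\C^n$ with $n\ge2$. (Other fields are discussed at the end of
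Section 3.) Write $P$ for the flip of $V\ts V$ and
$y\wedge z=\frac12(y\ts z-z\ts y)$. For $g\in SL(n)$, let $g\cdot{}$ denote
conjugation by $g$ or by $g\ts g$, as appropriate. Note that $g\cdot P=P$.
Consider the equation
\begin{equation}\label{ybe}
R_{12}R_{13}R_{23}-R_{23}R_{13}R_{12}
=\lambda\bigl((123)R_{12}-(213)R_{23}\bigr),
\end{equation}
where $(123)=P_{13}P_{12}$ and $(213)=P_{13}P_{23}$. If $R$ satisfies it,
so does $g\cdot R$, with the same $\lambda$. The case $\lambda=0$ is the
quantum Yang-Baxter equation (QYBE). Let $\R'$ be the set of non-zero $R$
which satisfy \eqref{ybe} for some $\lambda\ne0$. A {\it boundary
$R$-matrix} is a solution of the QYBE which lies in the Zariski closure
$\overline{\R'}$ but not in $\R'$.

For an operator $T$ on $V\ts V$ put $T_1=T\ts I$ and $T_2=I\ts T$. With
$T=PR$, multiplication on the left by $P_{13}$ turns \eqref{ybe} into
\begin{equation}\label{braid}
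T_2T_1T_2-T_1T_2T_1=\lambda(T_1-T_2).
\end{equation}
It follows that {\it a unipotent solution of the QYBE is never in $\R'$}.
For otherwise $T_1=T_2$, so $T$ is a scalar and $R$ is a multiple of $P$,
which has both $1$ and $-1$ as eigenvalues.

Fix $\beta\in\frakh\wedge\frakh$ and set
$$r=\gamma+\beta,\qquad M(t)=\exp(t\beta)\exp(2t\gamma)\exp(t\beta).$$
Let $S$ be the diagonal operator
$S(e_i\ts e_j)=\operatorname{sgn}(i-j)\,e_i\ts e_j$. Then $2\gamma=PS$, and
$P$ anticommutes with both $S$ and $\beta$. The following result is due to
\cite{GGS}. We prove it by the usual expansion for operators built from $P$
and diagonal operators, cf.\ \cite[\S1.1]{EH}.

\begin{thm}\label{modified}
$M(t)$ satisfies \eqref{ybe} with $\lambda=\sin^2t$.
\end{thm}

\begin{proof}
Put $\sigma=\sin t$. Since $(PS)^2=-S^2$ and $S^3=S$, we have
$\exp(2t\gamma)=\cos(tS)+\sigma PS$. Therefore
$$T=PM(t)=U+\sigma S,\quad\text{where}\quad
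U=P\exp(2t\beta)\cos(tS),\quad U^2=I-\sigma^2S^2.$$
Set $X=S_{12}$, $Y=S_{23}$, $Z=S_{13}$. Moving one of these past $U_1$ or
$U_2$ applies the corresponding transposition to its subscripts, so
\begin{align*}
T_1T_2T_1={}&U_1U_2U_1+\sigma(U_1U_2X+U_2U_1Y+U_1^2Z)\\
&+\sigma^2\bigl(U_1(XY-XZ)+U_2XZ\bigr)+\sigma^3X^2Y.
\end{align*}
Exchanging $U_1$ with $U_2$ and $X$ with $Y$ gives $T_2T_1T_2$. Now
$U_1U_2U_1=U_2U_1U_2$, because the diagonal matrix $PU$ satisfies the QYBE,
and $U_2^2-U_1^2=\sigma^2(X^2-Y^2)$. Subtracting,
$$T_2T_1T_2-T_1T_2T_1=\sigma^2(T_1-T_2)(XZ+YZ-XY).$$
Apply this to $e_i\ts e_j\ts e_k$, on which $X,Y,Z$ act as scalars. If
$X+Y\neq0$ then $Z=\operatorname{sgn}(X+Y)$ and the last factor is $1$. It
is also $1$ if $X=-Y\ne0$. In the remaining case $i=j=k$, and $T_1-T_2$
kills the vector. This proves \eqref{braid} with $\lambda=\sigma^2$.
\end{proof}

Write $\langle r,r\rangle=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]$.
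The coefficient of $t^2$ in the theorem is the modified classical equation
\begin{equation}\label{classical}
4\langle r,r\rangle=(123)-(213)\ne0.
\end{equation}

\section{Construction of boundary quantizations}
As in \cite{GG1}, classical $r$-matrices are taken up to scalars, so the
orbit of $r$ is
$$\Or=\{\eps\,g\cdot r \mid \eps\in\C^{\times},\ g\in SL(n)\},$$
and $\cOr$ denotes its Zariski closure among the non-zero tensors. The image
of a morphism of complex varieties has the same closure in the Zariski and
the ordinary topologies \cite[Ch.~I, \S\S8, 10]{M}, so every point of $\cOr$
is the limit of a sequence in $\Or$. Following \cite{GG2}, we say that $R$
{\it quantizes} $\rt$ if $R=I+2t\rt+O(t^2)$.

Let $\A$ be the algebra of operators $D+PD'$ on $V\ts V$ with $D$ and $D'$
diagonal. It contains $\gamma$ and $\beta$, and hence $M(t)$ and
$\exp(2tr)$. We use the operator norm for the standard Hermitian forms on
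$V$ and $V\ts V$, so that $\|y\ts z\|=\|y\|\,\|z\|$ and $\|P\|=1$.

\begin{thm}\label{bound}
For all $g\in SL(n)$, $1\le k\le n$ and $A\in\A$,
$$\|g\cdot e_{kk}\|\le 1+4\|g\cdot r\|\qquad\text{and}\qquad
\|g\cdot A\|\le 2n^2\|A\|\,(1+4\|g\cdot r\|)^2.$$
\end{thm}

\begin{proof}
For $0\le k\le n$ let $J=J_k=\sum_{i\le k}e_{ii}-\sum_{i>k}e_{ii}$. Since
$J\ts I$ commutes with $\beta$ and with $S$,
\begin{equation}\label{key}
2P\,[J\ts I,\,r]=(I\ts J-J\ts I)S=I-J\ts J.
\end{equation}
Indeed, each of the last two expressions multiplies $e_i\ts e_j$ by $2$ if
exactly one of $i,j$ exceeds $k$, and by $0$ otherwise. Conjugating
\eqref{key} by $g$ and taking norms gives
$$\|g\cdot J\|^2\le1+4\|g\cdot J\|\,\|g\cdot r\|.$$
As $J^2=I$ we have $\|g\cdot J\|\ge1$, and so
$\|g\cdot J\|\le1+4\|g\cdot r\|$. The first inequality follows because
$e_{kk}=\frac12(J_k-J_{k-1})$. The second follows from the first, since $A$
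is a linear combination of the operators $e_{ii}\ts e_{jj}$ and
$P(e_{ii}\ts e_{jj})$ with coefficients of absolute value at most $\|A\|$.
\end{proof}

\begin{thm}\label{main}
A non-zero $\rt$ lies in $\cOr-\Or$ if and only if
$$\rt=\lim_{m\to\infty}\eps_m\,g_m\cdot r
\quad\text{with}\quad g_m\in SL(n),\quad 0\ne\eps_m\to0.$$
In that case $\rt^3=0$ and, for every $t\in\C$,
\begin{equation}\label{limit}
\lim_{m\to\infty}g_m\cdot M(\eps_mt)=\exp(2t\rt)=I+2t\rt+2t^2\rt^2.
\end{equation}
This is a boundary $R$-matrix which quantizes $\rt$.
\end{thm}

\begin{proof}
Let $\rt=\lim\eps_m\,g_m\cdot r$ be any point of $\cOr$, and suppose first
that $\eps_m\not\to0$. Along a subsequence the $g_m\cdot r$ are bounded, so
by Theorem \ref{bound} we may assume that each $g_m\cdot e_{kk}$ converges.
The limits are $n$ mutually annihilating idempotents of trace one, so they
equal $g\cdot e_{kk}$ for a single $g\in SL(n)$. As $r\in\A$, it follows
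that $g_m\cdot r\to g\cdot r\neq 0$, and therefore $\rt\in\Or$.

Suppose from now on that $\eps_m\to0$. By \eqref{classical},
$$4\langle\eps\,g\cdot r,\ \eps\,g\cdot r\rangle
=\eps^2\bigl((123)-(213)\bigr).$$
Thus $\langle\rt,\rt\rangle=0$, an equation which no point of $\Or$
satisfies. This proves the first assertion.

Since $\|g_m\cdot r\|=O(|\eps_m|^{-1})$, Theorem \ref{bound} shows that
$g_m\cdot A_m\to0$ whenever $A_m\in\A$ and $\|A_m\|=O(|\eps_m|^3)$. Taking
$A_m=(\eps_mr)^3$ gives $\rt^3=0$. Both $M(t)$ and $\exp(2tr)$ equal
$I+2tr+2t^2r^2+O(t^3)$, so we may also take
$A_m=M(\eps_mt)-\exp(2\eps_mtr)$. This gives \eqref{limit}.

By Theorem \ref{modified}, $g_m\cdot M(\eps_mt)$ satisfies \eqref{ybe} with
$\lambda=\sin^2(\eps_mt)$. These numbers tend to zero, so $\exp(2t\rt)$
satisfies the QYBE. For $t\ne0$ they are eventually non-zero, so
$\exp(2t\rt)\in\overline{\R'}$, and by continuity this holds for $t=0$ as
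well. Finally, $\exp(2t\rt)$ is unipotent and hence is not in $\R'$.
\end{proof}

The case $\beta=0$ is \cite[Theorem 3.1]{GG2}. Taking the $g_m$ in a
one-parameter subgroup gives \cite[Theorem 3.2]{GG2}, in the following form.

\begin{thm}\label{oneparam}
Let $x\in\sln$ and put $\gamma_i=(\ad x)^i\gamma/i!$ and
$\beta_i=(\ad x)^i\beta/i!$. Suppose that
$\exp(v\ad x)\,r=\sum_iv^i(\gamma_i+\beta_i)$ is a polynomial of degree
$d\ge1$, and set $\rt=\gamma_d+\beta_d$.
\begin{enumerate}
\item We have $\rt\in\cOr-\Or$, and $\exp(2t\rt)$ is a boundary $R$-matrix
which quantizes $\rt$.
\item If $\gamma_i=\beta_i=0$ for $i>d$, then this boundary $R$-matrix
equals $$\exp(t\beta_d)\exp(2t\gamma_d)\exp(t\beta_d).$$
\end{enumerate}
\end{thm}

\begin{proof}
Apply Theorem \ref{main} with $g_m=\exp(mx)$ and $\eps_m=m^{-d}$. In case
(2) we have $\eps_m\,g_m\cdot\gamma\to\gamma_d$ and
$\eps_m\,g_m\cdot\beta\to\beta_d$, so the limit in \eqref{limit} may be
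taken one factor at a time.
\end{proof}

\begin{rem}
The algebraic conclusions hold over any field of characteristic zero,
varieties being taken over its algebraic closure. The data lie in a
countable algebraically closed field, which embeds in $\C$, and extension of
algebraically closed fields does not affect membership in $\Or$, in $\R'$,
or in their closures. Since $\exp(2t\rt)$ is a polynomial in $t$, one may
also treat $t$ as a formal variable.
\end{rem}

\section{Cancellation of leading terms in $\mathfrak{sl}(3)$ and
$\mathfrak{sl}(5)$}
It can happen that $\gamma_{d+1}=-\beta_{d+1}\ne0$, a possibility not
discussed in \cite{GG2}. Part (1) of Theorem \ref{oneparam} still provides a
boundary quantization. We give one example in which the three-factor formula
remains correct and one in which it does not.

\medskip\noindent
(i) Item (ii) of \cite[\S4]{GG2} has $n=3$,
$\beta=\frac13(e_{11}-e_{22})\wedge(e_{22}-e_{33})$ and $x$ of the form
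$pe_{12}+qe_{13}$. Here $d=1$, although
$\beta_2=-\gamma_2=pq\,e_{12}\wedge e_{13}$. Grade $V\ts V$ by the number of
factors equal to $e_1$. Both $\gamma_1$ and $\beta_1$ raise the degree by
one, so any product of three of them is zero. Hence
$\exp(t\beta_1)\exp(2t\gamma_1)\exp(t\beta_1)$ equals
$\exp(2t(\gamma_1+\beta_1))$ and is a boundary $R$-matrix.

\medskip\noindent
(ii) Let $n=5$, $h_i=e_{ii}-\frac15I$, and
$$\beta=(h_1+h_2)\wedge(h_3+h_4)-h_1\wedge h_2-h_3\wedge h_4.$$
Write $yz=\frac12(y\ts z+z\ts y)$ for $y,z\in V$. Then $r(e_ie_i)=0$ and,
for $i<j$,
$$2r(e_ie_j)=(\mu_{ij}+1)\,e_i\wedge e_j,\qquad
2r(e_i\wedge e_j)=(\mu_{ij}-1)\,e_ie_j,$$
where the numbers $5\mu_{ij}$, in lexicographic order, are
$-3,1,3,-1,-1,1,-3,-3,3,1$. Replacing every $\mu_{ij}$ by zero gives the
action of $2\gamma$. Introduce the basis
$$a=e_5,\quad b=e_4,\quad c=e_1,\quad u=e_1+e_2-e_5,\quad w=e_3-e_5,$$
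and let $f_{yz}$ be the matrix unit for this basis which sends $z$ to $y$.
Take $x=f_{ua}+f_{wb}$, so that $g=\exp(vx)=I+vx$.

We first check that $g\cdot r$ has degree at most two in $v$. Terms
$h\wedge I$ with $h$ diagonal may be ignored, since $g\cdot h$ has degree at
most two. Up to such terms, $r$ acts on skew tensors as
$-2(e_{11}\wedge e_{22}+e_{33}\wedge e_{44})$. This contributes degree at
most two, because the transforms of $e_1e_2$, $e_1^*\wedge e_2^*$, $e_3e_4$
and $e_3^*\wedge e_4^*$ have degrees $1,1,2$ and $0$. On symmetric tensors,
again up to such terms, $r$ acts as
$2(e_{11}+e_{22})\wedge(e_{33}+e_{44})$, and
\begin{align*}
g\cdot(e_{11}+e_{22})&=e_{11}+e_{22}+v(f_{uu}-f_{ua}-f_{aa})-v^2f_{ua},\\
g\cdot(e_{33}+e_{44})&=e_{33}+e_{44}+v(f_{uw}-f_{ab})-v^2f_{ub}.
\end{align*}
The coefficients of $v^3$ and $v^4$ in the wedge product are combinations of
the operators $f_{uy}\wedge f_{uz}$ and
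$f_{ua}\wedge f_{ab}+f_{aa}\wedge f_{ub}$, all of which kill symmetric
tensors.

Put $G=2\gamma_2$ and $Q=2(\gamma_2+\beta_2)$. Extracting the coefficients
of $v^2$ in $g\cdot\gamma$ and $g\cdot r$ gives the table below. Both
operators kill the basis tensors which are not listed. As $Q\neq0$, we have
$d=2$.
$$
\begin{array}{c|c|c}
\xi & G\xi & 5Q\xi\\ \hline
a\wedge b & 2ub-2ua-aa & 8ub-2ua\\
a\wedge w & 2uw+2ua+uu & 8uw\\
b\wedge w & 2uw & 12uw\\
u\wedge a & -uu & -8uu\\
u\wedge b & 2ua & -2uu\\
u\wedge w & -uu & 0\\
a\wedge c & 0 & -2uc\\
b\wedge c & 0 & 2uc\\ \hline
aa & -2(u\wedge a+u\wedge c+a\wedge c) & -4u\wedge a\\
ab & -2u\wedge b & 2u\wedge a-12u\wedge b\\
bb & -4u\wedge b-2a\wedge w & -16u\wedge b\\
ua & 2u\wedge c & 0\\
aw & -2u\wedge w & -12u\wedge w\\
bw & 0 & -8u\wedge w\\
ac & 0 & -2u\wedge c\\
bc & 0 & 2u\wedge c
\end{array}
$$
Expanding the exponentials, we find
$$R=\exp(t\beta_2)\exp(2t\gamma_2)\exp(t\beta_2)
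=\exp(tQ)+\frac{t^3}{24}N+O(t^4),$$
where $N=[G+Q,[G,Q]]$. By the table,
$$N(a\wedge b)=-\tfrac8{25}\,uu-\tfrac45\,uc,\qquad
N(ab)=-\tfrac{48}5\,u\wedge c,\qquad N(bb)=-\tfrac{64}5\,u\wedge c,$$
and $N$ kills the other basis tensors. Since $\exp(tQ)$ satisfies the QYBE
by Theorem \ref{oneparam}(1), the coefficient of $t^4$ in
$24(R_{12}R_{13}R_{23}-R_{23}R_{13}R_{12})$ is
\begin{multline*}
[Q_{12},N_{13}]+[Q_{12},N_{23}]+[Q_{13},N_{23}]\\
+[N_{12},Q_{13}]+[N_{12},Q_{23}]+[N_{13},Q_{23}].
\end{multline*}
Apply these six commutators to $a\ts b\ts a$. The coefficients of
$u\ts u\ts c$ are, in order,
$\frac{44}5$, $-\frac{44}5$, $0$, $0$, $0$ and $\frac{52}5$. Their sum is
not zero, so $R$ does not satisfy the QYBE. The hypothesis in Theorem
\ref{oneparam}(2) therefore cannot be dropped.

\end{document}
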